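# The genus two Jones representation on the Torelli group: a short proof via the half twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasahara expanded the Jones representation of the genus two mapping class group at $t=-1$ and studied the resulting filtration of the Torelli group. We give a short proof of his results, with no weight-space calculations. A separating twist is the square of a half twist, and a quadratic relation expresses the first-order term of the twist through the action of the half twist on homology. A further short argument shows that Kasahara's lower bounds for the graded quotients are equalities in every degree.

## 1. Results

Let $\Sigma$ be a closed oriented surface of genus 2, with mapping class group $\mathcal M$ and Torelli group $\mathcal I$. Let
$$\rho:\mathcal M\to GL_5(\mathbb Z[t^{\pm1}])$$
be the Jones representation [J], recalled in §2. Substituting $t=-e^h$ gives a representation $\varphi$ over $\mathbb Q[[h]]$. As in [K1, §3.1], put
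$$\mathcal F_k=\{f\in\mathcal I:\varphi(f)\equiv1 \bmod h^k\},\qquad \mathcal G_k=\mathcal F_k/\mathcal F_{k+1}\qquad(k\ge1).$$
Write $\Gamma_{a,b}$ for the irreducible $Sp(4,\mathbb Q)$-modules, labelled as in [FH] and [K1]. The modules $\Gamma_{0,2}$ and $\Gamma_{2,0}$ have dimensions 14 and 10.

**Theorem 1** (Kasahara [K1, Theorems 1.1 and 1.3, Corollary 1.2]). *We have $\mathcal F_1=\mathcal I$. Conjugation induces an action of $Sp(4,\mathbb Z)$ on $\mathcal G_k$, which extends to a rational representation of $Sp(4,\mathbb Q)$ on $\mathcal G_k\otimes\mathbb Q$. Moreover:*

- **(a)** $\mathcal G_1\otimes\mathbb Q\cong\Gamma_{0,2}$.
- **(b)** *$\mathcal G_k\otimes\mathbb Q$ contains $\Gamma_{0,2}$ for odd $k$ and $\Gamma_{2,0}$ for even $k$.*
- **(c)** *$\mathcal F_2$ is the kernel of the second Johnson homomorphism $\tau$. In particular, $\tau$ factors through $\rho|_{\mathcal I}$.*

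**Theorem 2.** *The inclusions in (b) are equalities. The group $\mathcal G_k$ is free abelian of rank 14 for odd $k$ and of rank 10 for even $k$.*

### Previous work

The only proof of Theorem 1 that I know is the original one. The sequel [K2] treats the expansion at $t=1$ along the same lines. The addendum [K3] records that the graded quotients had remained unknown beyond the Lie subalgebra generated in degree one. It uses the determinant to exclude a trivial summand, which gives the upper bound $\mathcal G_k\otimes\mathbb Q\subset\Gamma_{0,2}\oplus\Gamma_{2,0}$. I have not found Theorem 2 in the literature.

### What is new

The main contribution is the proof of Theorem 1 in §§3–4. It keeps the standard framework used in [K1]: leading coefficients, commutators, and normal generation of $\mathcal I$ by a separating twist $\psi$. The calculations of [K1] are replaced by the formula
$$\varphi(\psi)=1-(9+15S)h+O(h^2),$$
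where $S$ is an orthogonal involution that can be read off from homology.

| Step | In [K1] | Here |
|---|---|---|
| Image of $\psi$ | Jones's computed product of twelve $5\times5$ matrices, expanded and conjugated | One product of $2\times2$ matrices |
| (a) | Tables of the thirteen weight spaces of the matrix algebra and of $\Gamma_{0,2}$ | An orthogonal involution is self-adjoint |
| (b) | Weight-space calculations of $[\Gamma_{0,2},\Gamma_{0,2}]$ and $[\Gamma_{0,2},\Gamma_{2,0}]$ | One commutator with $S$ |
| (c) | Morita's formula for $\tau(\psi)$, its passage to the closed surface, and a comparison through the enveloping algebra | The centralizer of $\psi$ fixes only a line in $\Gamma_{0,2}$ |

No result of [K1], [K2] or [K3] is assumed. Theorem 2 is proved in §5, which is not needed for Theorem 1.

## 2. Definitions and quoted facts

Let $C_1,\dots,C_5$ be the standard chain of curves on $\Sigma$, let $\zeta_i$ be the twist about $C_i$, and let $\xi=\zeta_1\cdots\zeta_5$. Then $\zeta_{i+1}=\xi\zeta_i\xi^{-1}$, and $\zeta_1,\xi$ generate $\mathcal M$.

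Put $q=t^5$ and $Z_i=t^2\rho(\zeta_i)$. The first two rows below define $\rho$; they are Jones's matrices in the normalization of [K1, §2.3]. The third row follows by conjugation.

$$
\begin{array}{c|ccccc}
 & e_1&e_2&e_3&e_4&e_5\\ \hline
\rho(\xi)& e_3&e_4&e_1&e_5&e_2\\
Z_1&-e_1&-e_2&e_2+qe_3+e_4&-e_4&qe_1+qe_5\\
Z_2&qe_1+e_4+e_5&qe_2+qe_3&-e_3&-e_4&-e_5
\end{array}\tag{1}
$$

Let $H=H_1(\Sigma;\mathbb Q)$, let $\omega\in\Lambda^2H$ be the symplectic class, and put $V=\Lambda^2H/\mathbb Q\omega$. Write $f_V$ for the action of $f\in\mathcal M$ on $V$.

The wedge product into $\Lambda^4H\cong\mathbb Q$ is an invariant nondegenerate symmetric form on $\Lambda^2H$. Since $\omega\wedge\omega\ne0$, it gives such a form on $V\cong\omega^\perp$. Let $X^*$ denote the adjoint of $X\in\operatorname{End}V$. Then
$$\operatorname{End}V=\mathbb Q\cdot1\oplus E_+\oplus E_-,\qquad E_\pm=\{X:X^*=\pm X,\ \operatorname{tr}X=0\}.\tag{2}$$

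We quote three standard facts. All are also used in [K1], and none concerns $\rho$.

**(F1)** The map $\mathcal M\to Sp(4,\mathbb Z)$ is onto. The square $\psi=s^2$ of the *half twist* $s=(\zeta_1\zeta_2)^3$ is the Dehn twist about the boundary of a neighbourhood of $C_1\cup C_2$ [FM]. The conjugates of $\psi$ generate $\mathcal I$ [P].

**(F2)** $\operatorname{Sym}^2V\cong\mathbb Q\oplus\Gamma_{0,2}$ and $\Lambda^2V\cong\Gamma_{2,0}$ [FH, §16.2]. Equivalently, $E_+\cong\Gamma_{0,2}$ and $E_-\cong\Gamma_{2,0}$.

**(F3)** The second Johnson homomorphism $\tau$ is a nonzero $\mathcal M$-equivariant homomorphism from $\mathcal I$ to a free abelian group whose rationalization is $\Gamma_{0,2}$. This is due to Morita and Hain [M, H]; see [Sak, §§1, 3], where the module is written $[2^2]$. We use it only for (c).

## 3. The terms of order zero and one

Choose the sign of the intersection form and the orientations of the curves so that the classes $c_i=[C_i]$ satisfy
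$$c_i\cdot c_{i+1}=1,\qquad \zeta_i(x)=x+(x\cdot c_i)c_i .$$
Then $c_1,\dots,c_4$ is a basis of $H$, and $c_5=-c_1-c_3$. For $i\le4$ we have $\xi c_i=\zeta_i\zeta_{i+1}c_i=c_{i+1}$. The space $H$ is the orthogonal sum of $H'=\langle c_1,c_2\rangle$ and $H''=\langle c_4,c_5\rangle$, so $\omega=c_1\wedge c_2+c_4\wedge c_5$.

The first lemma corresponds to [K1, Lemma 2.1]. In a basis adapted to the chain it needs no intertwining matrix.

**Lemma 3.** *One can identify $\mathbb Q^5$ with $V$ so that $\rho(\zeta_i)|_{t=-1}=-(\zeta_i)_V$ for all $i$.*

*Proof.* Let $c_{ij}\in V$ be the class of $c_i\wedge c_j$. The relation $\omega=0$ reads $-c_{12}=c_{45}=c_{14}+c_{34}$. Hence
$$(e_1,\dots,e_5)=(c_{13},c_{34},c_{42},c_{12},c_{32})$$
is a basis of $V$. The map $\xi$ sends it to
$$(c_{24},c_{45},c_{53},c_{23},c_{43})=-(e_3,e_4,e_1,e_5,e_2).$$
The twist $\zeta_1$ fixes $c_1,c_3,c_4$ and sends $c_2$ to $c_2-c_1$. So it fixes $e_1,e_2,e_4$, and
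$$e_3\mapsto e_3+c_{14}=e_3-e_2-e_4,\qquad e_5\mapsto e_5+e_1.$$
These are the negatives of the first two rows of (1) at $t=q=-1$. Conjugating by $\xi$ gives the claim for every $i$. ∎

On homology, $\zeta_1\zeta_2$ fixes $H''$ pointwise and sends $c_1\mapsto c_2\mapsto c_2-c_1\mapsto-c_1$. Thus $s$ acts as $-1$ on $H'$ and as $1$ on $H''$. Put $S=s_V$ and $W=H'\wedge H''\cong H'\otimes H''$. Since $e_4=c_{12}$,
$$V=\mathbb Qe_4\oplus W,\qquad Se_4=e_4,\qquad S|_W=-1.\tag{3}$$

**Lemma 4.** *We have $\varphi(\psi)=1+hD+O(h^2)$, where $D=-9-15S$. Moreover, $D$ is a nonzero element of $E_+$.*

*Proof.* By (1), $Z_1e_4=Z_2e_4=-e_4$. Modulo $e_4$, both $Z_1$ and $Z_2$ preserve the planes with ordered bases $(e_1,e_5)$ and $(e_3,e_2)$. The pair $(Z_1,Z_2)$ acts on them by $(A,B)$ and $(B,A)$ respectively, where
$$A=\begin{pmatrix}-1&q\\0&q\end{pmatrix},\qquad B=\begin{pmatrix}q&0\\1&-1\end{pmatrix},\qquad AB=q\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
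The last integer matrix has order 3, so $(AB)^3=(BA)^3=q^3$.

Therefore $\rho(s)=t^{-12}(Z_1Z_2)^3$ acts as $t^{-12}$ on $e_4$ and as $t^3$ modulo $e_4$. It follows that $(\rho(s)-t^{-12})(\rho(s)-t^3)=0$, that is,
$$\rho(\psi)=(t^3+t^{-12})\,\rho(s)-t^{-9}.$$
At $t=-e^h$ we have $t^3+t^{-12}=-15h+O(h^2)$ and $-t^{-9}=1-9h+O(h^2)$. Also $\varphi(s)=S+O(h)$ by Lemma 3, since $s$ has even length in the $\zeta_i$. This gives the expansion.

As $S$ is an orthogonal involution, $S^*=S^{-1}=S$, so $D^*=D$. By (3), $D$ acts as $-24$ on $e_4$ and as $6$ on the four-dimensional space $W$. Hence $D$ is nonzero and traceless. ∎

The element $s$ is the image of the full twist of the three-strand braid group. Evaluating a full twist by its scalars on irreducible constituents is a familiar device from [J].

## 4. Proof of Theorem 1

**Leading coefficients.** Lemma 4 and (F1) give $\mathcal F_1=\mathcal I$. For $f\in\mathcal F_k$ write
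$$\varphi(f)=1+h^k\Delta_k(f)+O(h^{k+1}).$$
Then $\Delta_k:\mathcal F_k\to\operatorname{End}V$ is a homomorphism to the additive group, with kernel $\mathcal F_{k+1}$. It identifies $\mathcal G_k\otimes\mathbb Q$ with the span $L_k$ of its image. By Lemma 3, whose signs cancel under conjugation,
$$\Delta_k(gfg^{-1})=g_V\Delta_k(f)g_V^{-1}\qquad(g\in\mathcal M).\tag{4}$$
So $L_k$ is stable under $Sp(4,\mathbb Z)$.

Any $Sp(4,\mathbb Z)$-stable subspace $L\subset\operatorname{End}V$ is $Sp(4,\mathbb Q)$-stable, by the usual density argument. Namely, let $T_r(x)=x+r(x\cdot a)a$, with $a$ an integral class. For $X\in L$, the conjugate of $X$ by $T_r$ is polynomial in $r$. It lies in $L$ for all $r\in\mathbb Z$, hence for all $r\in\mathbb Q$. These transvections generate $Sp(4,\mathbb Q)$.

In particular, by (F2), *if $L_k$ contains a nonzero element of $E_\pm$, then it contains $E_\pm$.*

Finally, apply the identity $xyx^{-1}y^{-1}-1=[x-1,y-1]\,x^{-1}y^{-1}$ to $x=\varphi(\psi)$ and $y=\varphi(f)$, where $f\in\mathcal F_k$. It shows that $\psi f\psi^{-1}f^{-1}$ lies in $\mathcal F_{k+1}$ and has image $[D,\Delta_k(f)]$ under $\Delta_{k+1}$. As $D=-9-15S$, we get
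$$[S,L_k]\subset L_{k+1}.\tag{5}$$

**Proof of (a).** By (F1) and (4), $L_1$ is spanned by the conjugates of $D$. Since $D$ is a nonzero element of $E_+$, we have $L_1=E_+\cong\Gamma_{0,2}$.

**Proof of (b).** Choose a nonzero $N\in\operatorname{End}V$ with $Ne_4\in W$ and $N(W)=0$. Then $\operatorname{tr}N=0$. By (3), $[S,N]=-2N$, and taking adjoints gives $[S,N^*]=2N^*$. So $N$ and $N^*$ are linearly independent, the elements $X_\pm=N\pm N^*\in E_\pm$ are nonzero, and
$$[S,X_\pm]=-2X_\mp.$$
If $L_k\supset E_\pm$, then (5) gives $X_\mp\in L_{k+1}$, and hence $L_{k+1}\supset E_\mp$. Part (b) follows from (a) by induction.

**Proof of (c).** By (F2) and (F3), we may regard $\tau$ as a nonzero equivariant homomorphism $\mathcal I\to E_+$ without changing its kernel.

The twists $\zeta_1,\zeta_2,\zeta_4,\zeta_5$ commute with $\psi$, so their actions on $V$ commute with $\tau(\psi)$. In particular, $\tau(\psi)$ commutes with $S$, and so preserves $\mathbb Qe_4$ and $W$.

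On $H'\oplus H''$ these four twists generate $SL_2(\mathbb Z)\times SL_2(\mathbb Z)$. Since $SL_2(\mathbb Z)$ spans the $2\times2$ matrices, the action of this group on $W$ spans $\operatorname{End}H'\otimes\operatorname{End}H''=\operatorname{End}W$. Thus $\tau(\psi)$ is scalar on $W$. Being traceless, it equals $\lambda D$ for some $\lambda\in\mathbb Q$.

The equivariant homomorphisms $\tau$ and $\lambda\Delta_1$ agree on $\psi$, so they agree on $\mathcal I$ by (F1). Since $\tau\neq0$, we have $\lambda\ne0$. Therefore $\ker\tau=\ker\Delta_1=\mathcal F_2$. ∎

## 5. Proof of Theorem 2

We use an invariant sesquilinear form, as Squier [Sq] did for the Burau representation. For unitary quotients of $\rho$ itself, see [Mo]. The parity argument below was used by Salter [Sal, §3] for the Burau representation at $t=1$, and the trace argument is that of [K3].

Let $X^\dagger$ be the transpose of $X$ with $t$ replaced by $t^{-1}$. Put $d=1+q$ and
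$$
G=\begin{pmatrix}
d^2&qd&q&qd&qd\\
d&d^2&d&q&q\\
q&qd&d^2&qd&qd\\
d&q&d&d^2&q\\
d&q&d&q&d^2
\end{pmatrix},\qquad
U=Z_1+1=\begin{pmatrix}
0&0&0&0&q\\
0&0&1&0&0\\
0&0&d&0&0\\
0&0&1&0&0\\
0&0&0&0&d
\end{pmatrix}.
$$
The matrix $G$ is a rescaling of the usual Temperley–Lieb loop-counting matrix on the five noncrossing matchings of six points. We check directly that
$$\rho(f)\,G\,\rho(f)^\dagger=G\qquad(f\in\mathcal M).\tag{6}$$

For $f=\xi$, this holds because $G$ is unchanged when $(1\,3)(2\,4\,5)$ is applied to both indices. For $f=\zeta_1$, note that $U^2=dU$ and
$$
UG=\begin{pmatrix}
qd&q^2&qd&q^2&qd^2\\
q&qd&d^2&qd&qd\\
qd&qd^2&d^3&qd^2&qd^2\\
q&qd&d^2&qd&qd\\
d^2&qd&d^2&qd&d^3
\end{pmatrix}=q\,GU^\dagger .
$$
Hence
$$\rho(\zeta_1)G\rho(\zeta_1)^\dagger=(U-1)G(U^\dagger-1)=(U-1)(q^{-1}U-1)G=G.$$
This proves (6).

Let $G_0=G|_{t=-1}$, which is nonzero. Let $J$ be the Gram matrix of the form on $V$, so that $X^*=J^{-1}X^TJ$. We have $f_V^TJf_V=J$, and (6) gives $f_VG_0f_V^T=G_0$. So $G_0J$ commutes with every $f_V$. The line it spans is $Sp(4,\mathbb Q)$-stable by §4, and is therefore the line of scalars by (2) and (F2). Thus $G_0$ is a nonzero multiple of $J^{-1}$.

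Now let $f\in\mathcal F_k$ and $X=\Delta_k(f)$. The substitution $t\mapsto t^{-1}$ is $h\mapsto-h$. The coefficient of $h^k$ in (6) therefore gives
$$XG_0+(-1)^kG_0X^T=0,\qquad\text{that is,}\qquad X^*=(-1)^{k+1}X.$$
Also $\det\rho(s)=t^{-12}(t^3)^4=1$, so $\det\rho=1$ on $\mathcal I$ by (F1). Since $\det\varphi(f)=1+h^k\operatorname{tr}X+O(h^{k+1})$, we get $\operatorname{tr}X=0$.

Hence $L_k\subset E_+$ for odd $k$ and $L_k\subset E_-$ for even $k$. The reverse inclusions were proved in §4.

Finally, for $f\in\mathcal F_k$ the entries of $\rho(f)-1$ vanish to order at least $k$ at $t=-1$. They are therefore divisible by $(t+1)^k$ in $\mathbb Z[t^{\pm1}]$. As $t+1=-h+O(h^2)$, the matrix $\Delta_k(f)$ is integral. So $\mathcal G_k$ embeds in $\mathbb Z^{25}$ and is free abelian of rank $\dim L_k$. ∎

Theorem 2 identifies the whole rational graded Lie algebra with the positive part of a twisted loop algebra of $\mathfrak{sl}_5$:
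$$\bigoplus_{k\ge1}\mathcal G_k\otimes\mathbb Q\;\cong\;\{X(h)\in h\,\mathfrak{sl}(V)[h]\;:\;X(-h)^*=-X(h)\}.$$
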